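# IMPORTANCE SAMPLING WITHOUT A CHANGE OF MEASURE FOR REVERSIBLE MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asymptotically optimal schemes for the large deviation probabilities of a Markov chain have relied on recurrence assumptions and on access to the model. We show that reversible chains need neither. For every ergodic reversible chain and every small $\varepsilon>0$, probabilities $P\{S_n/n\in A\}$ of order $e^{-\gamma n}$ can be estimated with vanishing relative error from at most $e^{\varepsilon n}$ paths of length at most $\varepsilon n$, drawn under the original law. The estimator sees only the summands of $S_n$. It uses no transition kernel, eigenfunction, rate function or restart, and under polynomial mixing one observed trajectory suffices. The proof slows the chain down and returns to its true speed by analytic continuation. We also show that no method that only samples transitions has subexponential cost for all uniformly ergodic chains, and that no fixed subexponential budget serves all reversible chains.

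## 1. Introduction

Importance sampling estimates a small probability by simulating under a law that makes the event common and then correcting with a likelihood ratio. Consider a Markov chain $\{Y_j\}$, a bounded function $g$ with values in $\mathbb R^d$, and

$$S_n\doteq g(Y_0)+\cdots+g(Y_{n-1}),\qquad p_n\doteq P\{S_n/n\in A\}.$$

If $p_n\approx e^{-\gamma n}$, naive Monte Carlo needs about $e^{\gamma n}$ paths. An asymptotically optimal scheme needs $e^{o(n)}$.

For uniformly recurrent chains, such schemes go back to Bucklew, Ney and Sadowsky [3]. A single exponential tilt can fail when $A$ is not convex [13]. Dupuis and Wang [11] proved that a tilt chosen in feedback form is asymptotically optimal for general $A$, and later organized the method around subsolutions [12]. Their Remark 2.1 points to the obstacle to treating more general chains: the schemes are built from eigenfunctions of the tilted kernel, and these are controlled through uniform recurrence.

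Later work weakened this assumption or sharpened the conclusion. Chan and Lai [6] obtained polynomial relative variance under minorization and drift conditions, again using eigenfunctions. Bounded relative error is known for one-dimensional random walks [2]. Particle methods [7] avoid eigenfunctions, but they restart the chain from selected states, and their variance bounds assume strong mixing [5] or a multiplicative drift condition [19]. When the chain can only be observed, one can estimate the rate function [10, 18]. That gives $p_n$ only up to a factor $e^{o(n)}$.

This paper shows that reversibility can replace both the recurrence assumption and the knowledge of the model. For every ergodic reversible chain, $p_n$ itself can be recovered from subexponentially many short paths of the unmodified chain. With overwhelming probability none of the data is as rare as the event being estimated. The tilted kernel need not have an eigenvalue or a spectral gap, and the chain may mix arbitrarily slowly. We know of no earlier subexponential method for this class, even one allowed to restart the chain. The uniformly recurrent chains of [11] can be handled from the same data by a simpler argument.

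Two existing ideas lie behind the proof. The first is that the $n$th power of a self-adjoint contraction is close to a polynomial of much lower degree. This is the basis of the Carne–Varopoulos bound [4] and of its extension to normal operators [9]. It would give the moment generating function of $S_n$ at real arguments. Probabilities require complex arguments, where the operator is not normal, and the new step is a substitute that works there. The second idea is stable analytic continuation by Carleman's formula [1]. Related devices are used in statistics to predict unseen species [16] and in population recovery [17].

Section 2 gives the setting. Section 3 defines the estimator and states the results, including the lower bounds. Section 4 discusses their scope. The proofs are in the appendices.

## 2. Problem setup and background

**2.1. Problem setup.** The chain has transition kernel $p(x,dy)$ on a Polish space $\mathcal S$, and $g:\mathcal S\to\mathbb R^d$ is measurable with $|g|\le G$.

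**Condition 2.1.** There is a probability measure $\pi$ such that $M(dx,dy)\doteq\pi(dx)p(x,dy)$ is symmetric. Every bounded $f$ with $pf=f$ $\pi$-a.e. is $\pi$-a.e. constant. The law of $Y_0$ has a density $\rho\in L^2(\pi)$.

On a countable space, any fixed initial state of positive $\pi$-mass is allowed.

**2.2. LDP for a reversible Markov chain.** For $\alpha\in\mathbb R^d$, the operator

$$K_\alpha f(x)\doteq\int e^{\langle\alpha,g(x)+g(y)\rangle/2}f(y)\,p(x,dy)$$

is self-adjoint on $L^2(\pi)$. Put

$$H(\alpha)\doteq\log\|K_\alpha\|,\qquad L(\beta)\doteq\sup_\alpha[\langle\alpha,\beta\rangle-H(\alpha)].$$

Comparing kernels shows that $H$ is $G$-Lipschitz, and $H(0)=0$.

**Proposition 2.1.** *Under Condition 2.1, $k^{-1}\log Ee^{\langle\alpha,S_k\rangle}\to H(\alpha)$ for every $\alpha$, and $\{S_n/n\}$ satisfies the large deviation principle with rate function $L$.*

Results of this kind are classical [8, 15, 20]. Appendix C gives a short proof of this version.

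Since $|S_n/n|\le G$, we always take $A$ to be a Borel subset of the ball of radius $G+1$.

**Condition 2.2.** We have $\gamma\doteq\inf_{\bar A}L=\inf_{A^\circ}L<\infty$, and every minimizer of $L$ over $\bar A$ lies in the interior of $\{L<\infty\}$.

The first half is the condition of [11]. The second keeps the relevant tilts finite. Neither convexity nor smoothness of $A$ is assumed.

When $g$ takes infinitely many values, we also use the requirement that the boundary carry no weight at exponentially fine scales:

$$P\{\operatorname{dist}(S_n/n,\partial A)\le e^{-cn}\}=o(p_n)\qquad\text{for every }c>0.\tag{2.1}$$

**Remark 2.1.** Let $\phi$ be Lipschitz and let $A$ be the part of $\{\phi\ge t\}$ in the ball. Then (2.1) holds for almost every $t<\sup\{\phi(\beta):L(\beta)<\infty\}$. To see this, fix $t_1$ below the supremum. The function $\psi_n(t)=-\log P\{\phi(S_n/n)\ge t\}$ is nondecreasing, and for large $n$ it lies in $[0,Cn]$ when $t\le t_1$. With $w_n=e^{-cn/2}$, the integral of $\psi_n(t+w_n)-\psi_n(t-w_n)$ over $t\le t_1-w_n$ is at most $2Cnw_n$. This is summable, so the integrand tends to zero almost everywhere. Now take $c=1,1/2,1/3,\dots$.

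**2.3. Asymptotic optimality.** In [11] an unbiased estimator is asymptotically optimal if its second moment is $e^{-2\gamma n+o(n)}$. The purpose of that definition is that, for every $\varepsilon>0$, an average of $e^{\varepsilon n}$ copies has vanishing relative error. We take this consequence as the criterion. Our estimator is biased, and the bias is included in its error.

## 3. Statement of the main results

Fix integers $2\le m\le n$. Below, $k$ always satisfies $2\le k\le n$ and $k\equiv n \pmod 2$. A path $Y_0,\dots,Y_{k-1}$ can be *stretched* to length $n$ by inserting $j_i$ round trips along its $i$th edge, where

$$j\in J_k\doteq\{j\in\mathbb N_0^{k-1}:j_1+\cdots+j_{k-1}=(n-k)/2\}.$$

The sum of $g$ along the stretched path, and a weight for the inserted steps, are

$$T_j\doteq S_k+\sum_{i=1}^{k-1}j_i\,[g(Y_{i-1})+g(Y_i)],\qquad W_j(\alpha,h)\doteq e^{-\langle\alpha,T_j-S_k\rangle+(n-k)h}.$$

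Thus $W_j$ has the form of the likelihood ratio of an exponential tilt, although nothing is simulated under a tilt. With $\kappa_0\doteq12n/m$ and $\tau\doteq m^3/(576n^2)$, define the real numbers

$$c_k\doteq\frac1{2\pi i}\int_{\operatorname{Re}\kappa=\kappa_0}\Big(\frac2{\kappa+1}\Big)^{k-1}\Big(\frac{\kappa-1}{\kappa+1}\Big)^{(n-k)/2}\,\frac{2e^{\tau(\kappa^2-1)}}{\kappa^2-1}\,d\kappa,\tag{3.1}$$

where the line is oriented upward. They depend only on $k,m,n$.

The estimator has one tuning parameter $\varepsilon\in(0,1]$. Put $R=1/\varepsilon$ and choose $\theta\in(0,1)$ with

$$\theta(4RG+3)\le\varepsilon/4,\qquad \theta\log(e/\theta)\le\varepsilon/4.$$

Set

$$m=\lfloor\theta n\rfloor,\qquad N=\lceil e^{\varepsilon n/2}\rceil,\qquad \delta=\frac{\theta^3}{1200(d+7)}.$$

Let $\mathcal N$ be a finite $\delta/(2G+1)$-net in the ball $\{|\alpha|\le R\}$. Let $\sigma$ be $0$ or $e^{-\delta n}$, as specified in Theorem 3.1.

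1. Record $g(Y_0),\dots,g(Y_{m-1})$ along $N$ independent paths of the chain.
2. Let $\ell=\lfloor\sqrt n\rfloor$. For $\alpha\in\mathcal N$, let $\hat H(\alpha)$ be $\ell^{-1}$ times the logarithm of the sample mean of $e^{\langle\alpha,S_\ell\rangle}$. Let $h(\alpha)$ be $\hat H(\alpha)+\delta$, rounded up to a multiple of $\delta$. Let $\alpha_\beta$ maximize $\langle\alpha,\beta\rangle-h(\alpha)$ over $\mathcal N$, with ties broken in a fixed order.
3. For each path draw an independent standard normal vector $Z$, put $\beta_j=(T_j+\sigma Z)/n$, and compute
$$X\doteq\sum_{k\le m}c_k\sum_{j\in J_k}\mathbb 1_A(\beta_j)\,W_j\big(\alpha_{\beta_j},h(\alpha_{\beta_j})\big).\tag{3.2}$$

The estimate $\hat p_n$ is the average of the $N$ values of $X$. For large $n$, given the numbers $c_k$, it takes at most $e^{\varepsilon n}$ observations, elementary operations and tests of membership in $A$.

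**Theorem 3.1.** *Assume Conditions 2.1 and 2.2. For every sufficiently small $\varepsilon>0$ the following hold.*

*(a) If $g$ takes finitely many values and $\sigma=0$, then for all large $n$,*

$$P\{|\hat p_n/p_n-1|>e^{-\delta n}\}\le e^{-\delta n}.$$

*(b) For any bounded $g$ and $\sigma=e^{-\delta n}$, the same bound holds with $p_n$ replaced by $p_n^\sigma\doteq P\{(S_n+\sigma Z)/n\in A\}$. If (2.1) holds, then $\hat p_n/p_n\to1$ in probability.*

The theorem rests on the following nonasymptotic inequality, which does not use ergodicity. On $\mathbb C^d$ the form $\langle\cdot,\cdot\rangle$ is bilinear.

**Theorem 3.2.** *Suppose that $M$ is symmetric and $\rho\in L^2(\pi)$. Let $2\le m\le n$, $\alpha,\xi\in\mathbb R^d$, $\zeta=\alpha+i\xi$ and $h\ge H(\alpha)$. Then, with an absolute constant $C$,*

$$\Big|Ee^{\langle\zeta,S_n\rangle}-E\sum_{k\le m}c_k\sum_{j\in J_k}W_j(\alpha,h)e^{\langle\zeta,T_j\rangle}\Big|\le Cn\|\rho\|_2\,e^{2G|\alpha|}\,e^{nh}\exp\Big(-\frac{m^3}{1152\,n^2}\Big).$$

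*Moreover, $\sum_{k\le m}|c_k|\,|J_k|\le e^{m/2}$.*

The bound is uniform in $\xi$ and involves no mixing constant.

*Idea of the proof.* After each transition, let the chain make a geometric number of round trips along the edge it has just crossed, so that each edge is crossed $\kappa$ times on average. The value $\kappa=1$ is the original chain. For large $\kappa$, a path of length $n$ contains only about $n/\kappa$ true transitions, so it can be built from a short path.

Let $F(\kappa)$ be the corresponding tilted and normalized expectation. It is a rational function of $\kappa$. For a general chain it can be exponentially large at complex $\kappa$. Under reversibility we show that it is $O(n)$ throughout the region

$$\Omega\doteq\{\kappa:\operatorname{Re}\kappa>0,\ \operatorname{Re}\kappa^2\ge1/2\}.$$

This region has $\kappa=1$ in its interior and extends to infinity. Hence $F(1)$ can be recovered stably from large $\kappa$, and (3.1) performs the recovery.

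Three further results describe the reach of Theorem 3.1. The first removes the need for independent paths.

**Corollary 3.3.** *Suppose also that $\rho=1$ and that, for some $\eta>0$ and $C<\infty$,*

$$\|p^{(r)}f-\pi(f)\|_{L^1(\pi)}\le Cr^{-\eta}\sup|f|$$

*for all $r\ge1$ and bounded $f$. Then Theorem 3.1 holds when the $N$ paths are windows of one trajectory, separated by gaps of length $\lceil N^{1/\eta}\rceil$. For large $n$ this trajectory has length at most $e^{(1+1/\eta)\varepsilon n}$.*

The second covers the chains of [11], reversible or not. For these, $e^{H(\alpha)}$ is the Perron eigenvalue of $e^{\langle\alpha,g(y)\rangle}p(x,dy)$. It has an eigenfunction that is bounded above and away from zero, and the conclusions of Proposition 2.1 hold [14].

**Theorem 3.4.** *In place of Condition 2.1, suppose that $a\nu\le p^{(m_0)}(x,\cdot)\le b\nu$ for all $x$, for some probability measure $\nu$, integer $m_0$ and constants $a,b>0$. The initial law is arbitrary. Under Condition 2.2, part (b) of Theorem 3.1 holds for another estimator computed from the same data, with a $\delta>0$ that also depends on $a,b,m_0$.*

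The third gives lower bounds in a much more generous model. A *black-box algorithm* knows $\mathcal S$, $g$, $A$ and $Y_0$. It may draw transitions from states of its choice, adaptively, and may compute without limit. It *fails at $n$* if its output is not in $[p_n/2,2p_n]$.

**Theorem 3.5.** *In each of the following cases there is a chain on a countable space, with $g\in\{-1,0,1\}$ and $A=[0,2)$, on which the algorithm's failure probability has $\limsup$ at least $1/2$.*

*(a) The algorithm makes at most $e^{cn}$ draws, for any fixed $c>0$. The chain can be chosen so that $p(x,\cdot)\ge\nu/2$ for all $x$, for some probability measure $\nu$, and so that $n^{-1}\log p_n$ has a finite limit.*

*(b) The algorithm makes at most $e^{\varepsilon_nn}$ draws, for any fixed sequence $\varepsilon_n\to0$. The chain can be chosen to satisfy Conditions 2.1 and 2.2.*

By (a), reversibility cannot be replaced by uniform ergodicity, and the upper bound in uniform recurrence cannot be dropped. By (b), the budget $e^{\varepsilon n}$ in Theorem 3.1 cannot be replaced by any fixed subexponential one.

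## 4. Implementation issues and examples

**4.1. Cost.** A rate becomes available once the Chernoff bound is known to be reasonably sharp. Suppose that $g$ takes finitely many values, that $h\ge H(\alpha)$ is known, and that $\langle\alpha,\beta\rangle-h\ge\gamma'$ on $A$. Put $\Delta=-\log p_n-n\gamma'$, and suppose $\Delta=o(n)$.

Use (3.2) with this one pair $(\alpha,h)$, with $\sigma=0$, and with $m$ a large multiple of $n^{2/3}(|\Delta|+\log n)^{1/3}$. Steps 3 and 4 of Appendix B then give relative bias at most $1/n$ and relative second moment $e^{O(m)}$. If $\Delta=O(\log n)$, it follows that $\exp(O(n^{2/3}\log^{1/3}n))$ paths suffice. We do not know whether the exponent $2/3$ is optimal.

The constants are not optimized and are poor. The results concern what is possible asymptotically, and we make no claim about performance at moderate $n$.

**4.2. Examples.** Condition 2.1 covers the following ergodic chains, started from any $L^2$ density:

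- Metropolis–Hastings chains and random-scan Gibbs samplers on arbitrary spaces;
- random walks on weighted graphs of finite total weight;
- birth–death chains, including the $M/M/1$ queue with infinite buffer;
- reversible diffusions and spin dynamics observed at equally spaced times.

Vectors of occupation times of finitely many sets fall under Theorem 3.1(a), so they need no boundary condition beyond Condition 2.2.

## APPENDIX A

**Proof of Theorem 3.2.** For $\operatorname{Re}\kappa>0$ put

$$s=\frac2{\kappa+1},\qquad t=\frac{\kappa-1}{\kappa+1},\qquad w(z)=\frac{sz}{1-tz^2}=\sum_{l\ge0}st^lz^{2l+1}.$$

Since $|t|<1$, the function $w$ is analytic near the closed unit disc.

**Lemma A.1.** *If $\kappa\in\Omega$ and $|z|\le r<1$, then*

$$|\operatorname{Re}(w(z)/\kappa)|\le\Big(1-\frac{1-r}2\Big)\operatorname{Re}(1/\kappa).$$

*Proof.* Write $\kappa=x+iy$. On the unit circle $w(e^{i\phi})=1/(\cos\phi-i\kappa\sin\phi)$, so

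$$\frac{\operatorname{Re}(w(e^{i\phi})/\kappa)}{\operatorname{Re}(1/\kappa)}=\frac{\cos\phi+2y\sin\phi}{(\cos\phi+y\sin\phi)^2+x^2\sin^2\phi}.$$

Because $x^2\ge y^2+1/2$, the denominator is at least $\frac12[(\cos\phi+2y\sin\phi)^2+1]$. The ratio therefore lies in $[-1,1]$.

Hence the harmonic functions $\operatorname{Re}((1\pm w)/\kappa)$ are nonnegative on the disc. Both equal $\operatorname{Re}(1/\kappa)$ at the origin. By Harnack's inequality they are at least $\frac{1-r}{1+r}\operatorname{Re}(1/\kappa)$ on $|z|\le r$. ∎

Define

$$b_k\doteq\sum_{j\in J_k}E\big[e^{\langle\alpha,S_k\rangle-kh}e^{i\langle\xi,T_j\rangle}\big],\qquad F(\kappa)\doteq\sum_ks^{k-1}t^{(n-k)/2}b_k.$$

Then $F(1)=b_n$, and the left side of the inequality in Theorem 3.2 equals

$$e^{nh}\Big|F(1)-\sum_{k\le m}c_kb_k\Big|.$$

Put $D=\|\rho\|_2e^{2G|\alpha|}$.

**Lemma A.2.** *We have $|b_k|\le D|J_k|$, and $|F(\kappa)|\le8nD$ for all $\kappa\in\Omega$.*

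*Proof.* Let

$$\Lambda(dx,dy)=e^{\langle\alpha,g(x)+g(y)\rangle/2-h}M(dx,dy).$$

This measure is symmetric. Since $h\ge H(\alpha)$, it satisfies

$$\iint|f(x)||f(y)|\,d\Lambda\le\|f\|_2^2.\tag{A.1}$$

For a bounded complex function $\omega(x,y)$, let $K[\omega]$ be the operator with kernel $e^{\langle\alpha,g(x)+g(y)\rangle/2-h}\omega(x,y)p(x,dy)$. Then $\|K[\omega]\|\le\sup|\omega|$. Set

$$u(x,y)=e^{i\langle\xi,g(x)+g(y)\rangle/2},\qquad v=e^{(\langle\zeta,g\rangle-h)/2}.$$

As $h\ge-G|\alpha|$, we have $\|\rho\|_2\sup|v|^2\le D$.

The stretched path crosses its $i$th edge $2j_i+1$ times. By the Markov property,

$$E\big[e^{\langle\alpha,S_k\rangle-kh}e^{i\langle\xi,T_j\rangle}\big]=\int\rho\,v\,K[u^{2j_1+1}]\cdots K[u^{2j_{k-1}+1}]v\,d\pi.$$

This gives the bound on $b_k$. Summing the Neumann series for small $z$, it also shows that $F(\kappa)$ is the coefficient of $z^{n-1}$ in

$$\Psi(z)\doteq\int\rho\,v\,(I-K[w(zu)])^{-1}v\,d\pi.$$

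Now let $\kappa\in\Omega$, $|z|\le r<1$ and $\omega=w(zu)$. Both $\omega$ and $\Lambda$ are symmetric, so the $L^2(\pi)$ inner product satisfies

$$(K[\omega]f,f)=\iint\omega(x,y)\operatorname{Re}\big(f(y)\overline{f(x)}\big)\,d\Lambda.$$

By Lemma A.1 and (A.1),

$$\operatorname{Re}\big(\kappa^{-1}(I-K[\omega])f,f\big)\ge\frac{1-r}2\operatorname{Re}(1/\kappa)\,\|f\|_2^2.$$

By the Lax–Milgram lemma, $I-K[\omega]$ is invertible, with

$$\|(I-K[\omega])^{-1}\|\le\frac{2|\kappa|}{(1-r)\operatorname{Re}\kappa}\le\frac{2\sqrt2}{1-r}.$$

The map $z\mapsto K[w(zu)]$ is analytic in operator norm, so $\Psi$ is analytic on the open unit disc. Cauchy's estimate with $r=1-1/n$ gives $|F(\kappa)|\le2\sqrt2\,e\,nD\le8nD$. ∎

We now recover $F(1)$. Let

$$q(\kappa)=\frac{2e^{\tau(\kappa^2-1)}}{\kappa^2-1}.$$

In the right half-plane, the only singularity of $Fq$ is at $\kappa=1$, with residue $F(1)$. By (3.1), the sum $\sum_kc_kb_k$ over all $k\le n$ is $(2\pi i)^{-1}$ times the integral of $Fq$ along $\operatorname{Re}\kappa=\kappa_0$.

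Move this line to the hyperbola $\partial\Omega$. For fixed $n$, $F$ is bounded in the right half-plane. On large circular arcs joining the two contours, $\operatorname{Re}\kappa^2\le1/2$, so $Fq=O(|\kappa|^{-2})$ there and the arcs contribute nothing. On $\partial\Omega$ we have $|e^{\tau(\kappa^2-1)}|=e^{-\tau/2}$, and $|\kappa^2-1|^{-1}$ is integrable. Lemma A.2 gives

$$\Big|\sum_kc_kb_k-F(1)\Big|\le CnDe^{-\tau/2}.\tag{A.2}$$

It remains to discard the terms with $k>m$. On the line $\operatorname{Re}\kappa=\kappa_0$ we have $|s|\le2/\kappa_0$, $|t|\le1$ and

$$\frac1{2\pi}\int|q|\,|d\kappa|\le\frac{e^{\tau\kappa_0^2}}{\kappa_0-1}\le e^{m/4}.$$

Hence $|c_k|\le(m/6n)^{k-1}e^{m/4}$. Elements of $J_k$ correspond to compositions of $n-1$ into $k-1$ odd parts, so

$$|J_k|\le\binom n{k-1}\le\frac{n^{k-1}}{(k-1)!}.$$

For every $\lambda>0$, therefore,

$$\sum_k|c_k|\,|J_k|\,\lambda^{k-1}\le e^{m/4+\lambda m/6}.$$

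Taking $\lambda=1$ gives the last assertion of the theorem. Taking $\lambda=e$ gives

$$\sum_{k>m}|c_kb_k|\le De^{-m+m/4+em/6}\le De^{-m/4}\le De^{-\tau/2}.$$

Together with (A.2), this completes the proof. ∎

## APPENDIX B

**Proof of Theorem 3.1.** Constants $C$ may depend on everything except $n$.

*Step 1: bounded tilts suffice.* Let

$$L_R(\beta)=\max_{|\alpha|\le R}[\langle\alpha,\beta\rangle-H(\alpha)].$$

These functions are continuous and increase to $L$. The minimizers of $L$ over $\bar A$ form a compact subset of the interior of $\{L<\infty\}$, so $L$ has bounded subgradients on an open neighborhood $O$ of that set. Since $H$ is convex by Proposition 2.1, $L_R=L$ on $O$ for large $R$.

The increasing open sets $\{L_R>\gamma\}$ cover the compact set $\bar A\setminus O$. Thus $L_R\ge\gamma$ on $A$ once $\varepsilon=1/R$ is small enough. Fix such an $\varepsilon$.

*Step 2: the preliminary estimate.* The relative variance of $e^{\langle\alpha,S_\ell\rangle}$ is at most $e^{4RG\ell}$. By Chebyshev's inequality and Proposition 2.1, for large $n$ we have $|\hat H-H|\le\delta$ on $\mathcal N$, except with probability $Ce^{4RG\ell}/N\le e^{-2\delta n}$. On this event $h$ belongs to the finite set

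$$\mathcal H=\{h:\mathcal N\to\delta\mathbb Z\ :\ H\le h\le H+3\delta\},$$

which does not depend on $n$. By a union bound, it suffices to treat one fixed $h\in\mathcal H$. For it, $|h|\le RG+1$, and the choice of the net gives

$$\langle\alpha_\beta,\beta\rangle-h(\alpha_\beta)\ge L_R(\beta)-4\delta\ge\gamma-4\delta,\qquad\beta\in A.\tag{B.1}$$

For large $n$, the right side of the inequality in Theorem 3.2 is at most

$$e^{nh(\alpha)}e^{-(d+7)\delta n},\qquad\alpha\in\mathcal N.\tag{B.2}$$

*Step 3: bias.* First let $\sigma=e^{-\delta n}$, and let $\varphi_\sigma$ be the density of $\sigma Z$. Then

$$p_n^\sigma-EX=\int_{nA}B(x)\,dx,$$

where, with $\alpha=\alpha_{x/n}$,

$$B(x)=E\varphi_\sigma(x-S_n)-E\sum_{k\le m}c_k\sum_{j\in J_k}W_j(\alpha,h(\alpha))\,\varphi_\sigma(x-T_j).$$

For $\zeta=\alpha+i\xi$ we have the inversion formula

$$\varphi_\sigma(x-T)=(2\pi)^{-d}\int e^{\langle\zeta,T-x\rangle+\sigma^2\langle\zeta,\zeta\rangle/2}\,d\xi,\tag{B.3}$$

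and $\int|e^{\sigma^2\langle\zeta,\zeta\rangle/2}|\,d\xi\le C\sigma^{-d}$. By (B.1) and (B.2), for $x\in nA$,

$$|B(x)|\le C\sigma^{-d}e^{-\langle\alpha,x\rangle+nh(\alpha)}e^{-(d+7)\delta n}\le Ce^{-(\gamma+3\delta)n}.$$

The volume of $nA$ is at most $Cn^d$. Hence

$$|EX-p_n^\sigma|\le n^Ce^{-(\gamma+3\delta)n}.\tag{B.4}$$

Now let $g$ take finitely many values and let $\sigma=0$, so that $p_n^\sigma=p_n$. Both $S_n$ and all $T_j$ lie in the set of $n$-fold sums of values of $g$, which has polynomially many points. Replace the integral over $nA$ by a sum over these points, and replace (B.3) by

$$\mathbb 1_{\{T=x\}}=\lim_{U\to\infty}(2U)^{-d}\int_{[-U,U]^d}e^{\langle\zeta,T-x\rangle}\,d\xi.$$

Bounded convergence gives (B.4) again.

*Step 4: second moment.* With $\alpha=\alpha_{\beta_j}$,

$$W_j(\alpha,h(\alpha))=e^{-n[\langle\alpha,\beta_j\rangle-h(\alpha)]}\;e^{\langle\alpha,S_k\rangle-kh(\alpha)+\sigma\langle\alpha,Z\rangle}.$$

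By (B.1) and the last assertion of Theorem 3.2,

$$|X|\le e^{-(\gamma-4\delta)n}\,e^{m(2RG+3/2)}\,e^{R|Z|}.\tag{B.5}$$

Therefore $EX^2\le Ce^{-2\gamma n+8\delta n+\varepsilon n/4}$. Since $\varepsilon/4\ge14\delta$, the variance of the average of $N$ copies is at most $Ce^{-2(\gamma+3\delta)n}$.

*Step 5: conclusion.* By Steps 2–4 and Chebyshev's inequality, for large $n$,

$$P\{|\hat p_n-p_n^\sigma|>2e^{-(\gamma+2\delta)n}\}\le Ce^{-2\delta n}.$$

Apply the large deviation lower bound to small balls whose doubles lie in $A^\circ$. This gives $p_n^\sigma\ge e^{-\gamma n-o(n)}$, and the stated bound follows. For $\sigma=e^{-\delta n}$,

$$|p_n^\sigma-p_n|\le P\{\operatorname{dist}(S_n/n,\partial A)\le e^{-\delta n/2}\}+P\{|Z|>e^{\delta n/2}\},$$

which is $o(p_n)$ under (2.1).

Finally, (3.2) has at most $\sum_{i\le m}\binom ni\le(e/\theta)^{\theta n}\le e^{\varepsilon n/4}$ terms. This justifies the operation count in Section 3. ∎

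**Proof of Corollary 3.3.** Independence was used only to bound the variances of sample means in Steps 2 and 4. By the Markov property, two functions of different windows, each bounded by $B_0$, have covariance at most $CB_0^2/N$. The vectors $Z$ are independent, so covariances between copies of $X$ equal those between their conditional expectations given the trajectory. These conditional expectations are bounded by (B.5). Both variance bounds therefore hold with a larger constant. ∎

## APPENDIX C

**Proof of Proposition 2.1.** With $v=e^{\langle\alpha,g\rangle/2}$,

$$Ee^{\langle\alpha,S_k\rangle}=\int\rho\,vK_\alpha^{k-1}v\,d\pi\le Ce^{kH(\alpha)}.$$

Since $S_n/n$ is bounded, Chebyshev's inequality and a finite covering give the large deviation upper bound.

For the lower bound, consider symmetric probability densities $u(x,y)$ with respect to $M$ that are bounded above and away from zero. Put

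$$\bar u(x)=\int u(x,y)\,p(x,dy),\qquad \beta(u)=\int g\,\bar u\,d\pi,\qquad I(u)=\iint u\log\frac{u(x,y)}{\bar u(x)}\,dM.$$

The kernel $u(x,y)p(x,dy)/\bar u(x)$ is reversible for $\bar u\pi$. It is ergodic, since a bounded invariant function must satisfy $f(x)=f(y)$ $M$-a.e.

Run this kernel from $\rho\pi$. By the ergodic theorem, $S_n/n\to\beta(u)$ almost surely, and $n^{-1}$ times the log likelihood ratio tends to $I(u)$. The usual change of measure gives, for open $O$,

$$\liminf_n\frac1n\log P\{S_n/n\in O\}\ge-\inf_OL_0,\qquad L_0(\beta)\doteq\inf\{I(u):\beta(u)=\beta\}.\tag{C.1}$$

Since $I$ is convex and nonnegative and $\beta(\cdot)$ is linear, $L_0$ is a proper convex function.

Let $f$ be bounded above and away from zero, and take

$$u(x,y)=\frac{f(x)\,e^{\langle\alpha,g(x)+g(y)\rangle/2}f(y)}{(K_\alpha f,f)}.$$

Then $\bar u=fK_\alpha f/(K_\alpha f,f)$, and Jensen's inequality gives

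$$I(u)-\langle\alpha,\beta(u)\rangle=\int\bar u\log\frac f{K_\alpha f}\,d\pi\le\log\frac{\|f\|_2^2}{(K_\alpha f,f)}.$$

The operator $K_\alpha$ is self-adjoint with a nonnegative kernel, so the supremum of $(K_\alpha f,f)/\|f\|_2^2$ over such $f$ is $e^{H(\alpha)}$. Thus the convex conjugate satisfies $L_0^*\ge H$.

It follows that $L_0^{**}\le L$. Since $L_0^{**}$ is the lower semicontinuous envelope of $L_0$, we get $\inf_OL_0\le\inf_OL$, which proves the lower bound. Applying (C.1) to small balls also gives

$$\liminf_k k^{-1}\log Ee^{\langle\alpha,S_k\rangle}\ge L_0^*(\alpha)\ge H(\alpha).\qquad∎$$

## APPENDIX D

**Proof of Theorem 3.4.** The estimator is a form of the power method. Fix $|\alpha|\le R$, and let $r$ be the Perron eigenfunction. Iterating the eigenvalue equation $m_0$ times gives $\sup r/\inf r\le(b/a)e^{2m_0RG}$. Hence the kernel

$$\tilde p(x,dy)=e^{\langle\alpha,g(y)\rangle-H(\alpha)}\frac{r(y)}{r(x)}\,p(x,dy)$$

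is uniformly recurrent, with constants independent of $\alpha$. Let $\tilde\pi$ be its invariant law.

The minorization gives geometric convergence in total variation. After $m_0$ further steps, the majorization turns this into uniform convergence of densities. So there is an $l$, depending only on $a,b,m_0,R,G$, such that $\tilde p^{(l)}(x,\cdot)\le1.1\,\tilde\pi$ for all $x$.

For $\xi\in\mathbb R^d$, let

$$Qf(x)=\int e^{i\langle\xi,g(y)\rangle}f(y)\,\tilde p(x,dy).$$

This is a contraction on $L^2(\tilde\pi)$, and the kernel of $Q^l$ is bounded by $1.1$. The Hilbert–Schmidt bound shows that the two largest singular values of $Q^l$ have product at most $0.605$. That product is submultiplicative. Hence the second singular value of $Q^j$ is at most $C\varrho^j$, where $C$ and $\varrho<1$ are independent of $\alpha$ and $\xi$.

For $j\ge l$, choose a unit vector $u$ such that the projection $\Pi$ onto $u^\perp$ satisfies $\|\Pi Q^j\|\le C\varrho^j$. Put $\mu_0=(Qu,u)$. The identity

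$$(Q-\mu_0)Q^j=\Pi Q^jQ-\Pi Q\Pi Q^j+(Q-\mu_0)\Pi Q^j$$

shows that $\|(Q-\mu_0)Q^{j'}\|\le4C\varrho^j$ for all $j'\ge j$.

Let $\zeta=\alpha+i\xi$ and $h\ge H(\alpha)$. For every integer $k\ge1$, put

$$\psi_k\doteq e^{-kh}Ee^{\langle\zeta,S_k\rangle}=e^{-kh+(k-1)H(\alpha)}E\big[e^{\langle\zeta,g(Y_0)\rangle}r(Y_0)\,(Q^{k-1}r^{-1})(Y_0)\big],$$

where $r^{-1}=1/r$. Take $j=m-2-l$, and use $\sup|Q^lf|\le1.1\|f\|_2$. With $\mu=e^{H(\alpha)-h}\mu_0$, we have $|\mu|\le1$ and

$$|\psi_{k+1}-\mu\psi_k|\le C'\varrho^m\qquad\text{for all }k\ge m-1.$$

Let $\hat\psi_{m-1}$ and $\hat\psi_m$ be the sample means from the $N$ paths. Let $\hat\mu$ be the point of the closed unit disc nearest to $\hat\psi_m/\hat\psi_{m-1}$, or $0$ if the denominator vanishes. Set

$$\hat\psi_n=\hat\mu^{\,n-m+1}\hat\psi_{m-1}.$$

Let $\mathcal E$ be the maximum of $C'\varrho^m$ and the two sampling errors. Then $|\hat\psi_m-\mu\hat\psi_{m-1}|\le3\mathcal E$. The same holds for $\hat\mu$, which minimizes this expression over the disc. Hence $|\hat\mu-\mu||\hat\psi_{m-1}|\le6\mathcal E$, and

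$$|\hat\psi_n-\psi_n|\le n\mathcal E+\mathcal E+6n\mathcal E\le8n\mathcal E.$$

For $|h|\le RG+1$, each sampling error has mean at most $e^{m(2RG+1)}N^{-1/2}\le e^{-\varepsilon n/8}$. So, for a small enough $\delta$ and all large $n$,

$$E|\hat\psi_n-\psi_n|\le e^{-(d+7)\delta n}\qquad\text{uniformly in }\xi.$$

Use this $\delta$ to define $\mathcal N$, $h$, $\alpha_\beta$ and $\sigma$. By (B.3), $p_n^\sigma$ is an integral of $Ee^{\langle\zeta,S_n\rangle}$ over $x\in nA$ and $\xi\in\mathbb R^d$, with $\alpha=\alpha_{x/n}$. Define the estimator by substituting $e^{nh(\alpha)}\hat\psi_n$ in that integral and taking the real part.

Steps 1 and 2 of Appendix B are unchanged. For each $h\in\mathcal H$, the computation in Step 3 bounds the mean absolute error by $n^Ce^{-(\gamma+3\delta)n}$. Markov's inequality and Step 5 finish the proof. ∎

## APPENDIX E

**Proof of Theorem 3.5.** Let $\lambda=c+\log4$ in case (a) and $\lambda=1$ in case (b). The chain has two base states $\pm$, on which $g=\pm1$. It also has *detours* numbered $k=1,2,\dots$, on which $g=0$. It starts at $+$.

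Let $\nu$ give mass $u<1/2$ to $+$ and $1-u$ to $-$, where

$$\phi\doteq2\sqrt{u(1-u)}\le e^{-\lambda-1}/4.$$

Fix bits $\omega_k\in\{0,1\}$. From a base state, the chain enters detour $k$ with probability $\omega_kq_k$, and otherwise draws its next state from $\nu$. On leaving a detour it also draws from $\nu$. Let $D_k$ be the time spent in one visit to detour $k$.

We first show that, for a constant $C_0$,

$$p_n\le C_0e^{-\lambda'n}\quad\text{whenever}\quad0<\lambda'\le\lambda+1\quad\text{and}\quad\sum_k\omega_kq_kEe^{\lambda'D_k}\le1.\tag{E.1}$$

Choose $\alpha_0>0$ with $\int e^{\alpha_0g}d\nu=\phi$. The times between base visits are i.i.d. and independent of the signs, and their moment generating function at $\lambda'$ is at most $M_0=2e^{\lambda+1}$. If there are exactly $j$ base visits before time $n$, the first $j$ of these times sum to at least $n$. Hence

$$p_n\le Ee^{\alpha_0S_n}\le e^{\alpha_0}\sum_{j\ge1}\phi^{j-1}M_0^je^{-\lambda'n}.$$

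Since $\phi M_0\le1/2$, this proves (E.1).

The detours are defined from a rapidly increasing sequence $n_k$.

*Case (a).* Detour $k$ is a corridor of $n_k$ states visited in order. The chain leaves it with probability $1/2$ at each step, and surely at the end. Put $q_k=2^{-k-2}(2e^{-\lambda})^{n_k}$. Then $p(x,\cdot)\ge\nu/2$ for all $x$.

We have $Ee^{\lambda D_k}\le4(e^\lambda/2)^{n_k}$, so $q_kEe^{\lambda D_k}\le2^{-k}$. By continuity there is $\lambda_k\in(\lambda,\lambda+1]$, depending only on $n_1,\dots,n_{k-1}$, with $\sum_{i<k}q_iEe^{\lambda_kD_i}\le1$. Also,

$$q_kP\{D_k\ge n_k\}\ge\ell_k\doteq2^{-k-2}e^{-\lambda n_k}.$$

*Case (b).* Detour $k$ is one state with holding probability $r_k=\exp(-\lambda-2^{-k})$. Put $q_k=\exp(-2^{-k-2}n_k)$ and $\lambda_k=\lambda+\frac32\,2^{-k}$.

For $i<k$,

$$Ee^{\lambda_kD_i}\le\frac{e^{\lambda+1}}{1-\exp(-2^{-i-2})}.$$

So $\sum_{i<k}q_iEe^{\lambda_kD_i}\le1$ for every $k$ if the $n_i$ are large. Also,

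$$q_kP\{D_k\ge n_k\}\ge\ell_k\doteq\exp\big(-(\lambda+\tfrac54\,2^{-k})n_k\big).$$

In both cases, choose the $n_k$ recursively so large that $\sum_kq_k\le1/2$, $n_k/k\to\infty$, and

$$C_0e^{-\lambda_kn_k}+n_k\sum_{i>k}q_i<\ell_k/4.\tag{E.2}$$

Require also that $q_k$ times the number of draws allowed at $n_k$ tend to zero. This is automatic in case (a). In case (b) it can be arranged by taking $n_k$ large with $\varepsilon_{n_k}\le2^{-k-3}$.

If $\omega_k=1$, the chain can enter detour $k$ at once and remain there, so $p_{n_k}\ge\ell_k$. If $\omega_k=0$, couple the chain with the one in which all detours $i\ge k$ are closed. Then (E.1) and (E.2) give $p_{n_k}<\ell_k/4$. No output is therefore correct for both values of $\omega_k$.

With the other bits fixed, the algorithm's runs for the two values can be coupled to agree with probability $1-o(1)$. Now let the bits be independent and fair. The averaged failure probability at $n_k$ is at least $1/2-o(1)$. By Fatou's lemma, the $\limsup$ of the failure probability is at least $1/2$ on a set of $\omega$ of positive measure. Choose such an $\omega$ with infinitely many ones.

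It remains to check the stated properties. In case (a), (E.1) gives $p_n\le C_0e^{-\lambda n}$. Repeating an open corridor $k$ from the state $+$ gives $p_n\ge(u\ell_k)^{\lceil n/(n_k+1)\rceil}$. Letting $n\to\infty$ and then $k\to\infty$ shows that $n^{-1}\log p_n\to-\lambda$.

In case (b), the chain is ergodic and reversible for the finite measure that equals $\nu$ on the base states and gives mass $\omega_kq_k/(1-r_k)$ to detour $k$. Its convex rate function is finite on $[-1,1]$, vanishes at the negative mean of $g$, and is positive at $1$. So its minimizers over $\bar A$ lie in $[0,1)$, where it is continuous, and Condition 2.2 holds. ∎
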